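\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Sampling selects a sliding mode\\ at the intersection of two switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Where two switching surfaces of a piecewise smooth system meet, Filippov's convention leaves a segment of possible sliding velocities, and the choice among them depends on how the switches are implemented. Alexander and Seidman showed that smoothing and hysteresis each make a definite choice. We prove that sampling, the implementation used by digital controllers and by Euler's method, does so too. For almost every choice of four vectors pointing towards the intersection, all sampled orbits use the four vectors with the same frequencies. We deduce that Euler's method converges for almost every three dimensional system of this type whose sliding velocities do not vanish. Selection fails on an open set of systems if there are three switches, or if there are two and sampling is replaced by a time delay. The proof combines a comparison principle for lattice paths with recurrence in the space of four dimensional lattices.
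\end{abstract}

\section{Introduction}\label{sec:intro}

A differential equation with a discontinuous right hand side does not say how solutions should move along the discontinuity. The usual remedy is to model the switch in more detail, by smoothing, hysteresis, delay or sampling, and to let the size of that detail tend to zero. For one attracting switching surface the outcome is well understood. Hysteresis, delay and sampling all give Filippov's sliding motion \cite{fil,utkin}, whereas smoothing can give Utkin's equivalent control. Bonet, Seara, Fossas and Jeffrey \cite{bsfj} obtained both outcomes as limits of one slow-fast model, and closed by pointing to the case of several switches.

With two switches the problem changes character, because Filippov's own prescription is no longer unique. One must first ask whether a given implementation defines a sliding velocity at all. When the four vector fields point towards the intersection, Alexander and Seidman answered this for smoothing \cite{as1} and for hysteresis \cite{as2}. Smoothing has since been studied in much greater generality \cite{gh,kk}. Sampling is different. Jeffrey, Kafanas and Simpson \cite{jks} computed its sliding velocity numerically, found that it varies erratically with the parameters (`jitter'), and left the analysis open. It is sometimes taken for granted that Euler's method singles out one velocity (see the discussion in \cite{de}), but we know of no proof.

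A simple example shows that there is something to prove. Consider
\begin{equation}\label{ex}
\dot x=u_1u_2,\qquad \dot y_1=-u_1,\qquad \dot y_2=-u_2,\qquad u_i=\sign(y_i).
\end{equation}
All solutions reach the line $y=0$, and smoothing predicts that they stop there. Now apply Euler's method with step $h$:
\begin{itemize}
\item in phase: starting from $y=(h/2,h/2)$, the iterates alternate between $y$ and $-y$, and $x$ moves to the right with speed $1$;
\item out of phase: starting from $y=(h/2,-h/2)$, they again alternate between $y$ and $-y$, but $x$ moves to the left with speed $1$.
\end{itemize}
Reducing $h$ does not bring the two answers any closer.

Our main result, Theorem \ref{thm:select}, is that this behaviour is exceptional. For almost every system with two inward switches, sampling selects one sliding velocity, whatever the initial condition. Theorem \ref{thm:conv} passes from this to the limit $h\to0$ for systems with variable coefficients. Theorems \ref{thm:delay} and \ref{thm:three} show that the conclusion is false, on open sets of systems, for two delayed switches and for three sampled ones. Sampling and delay, which agree for one switch, thus have contrary effects for two.

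With frozen coefficients, hysteresis gives a flow on a two dimensional torus, and rotation theory applies. Sampling gives a discontinuous, noninvertible map which translates each quadrant of the plane by its own vector. Piecewise translations of $\R^d$ with $d+1$ pieces have a torus rotation as a factor, and their visiting frequencies are fixed by linear algebra \cite{adler,volk}. Ours has $d+2$ pieces. For $d=1$ such maps lead to the double rotations of Suzuki, Ito and Aihara \cite{sia}, while for $d=2$ even the nature of the attractor is posed as a problem in \cite{volk}. Our argument needs no information about the attractor.

A word on generality is in order. We take the switching surfaces to be coordinate hyperplanes and state our hypotheses globally. For transversal surfaces this can be arranged near a point by a change of variables and a cut-off. The assumption that the fields point inwards is used in an essential way.

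Section \ref{sec:models} sets up the models. Section \ref{sec:main} states the theorems and explains the mechanism behind them, and section \ref{sec:conc} lists what remains open. The proofs are in the appendices.

\section{The discontinuous and sampled models}\label{sec:models}

Let $x\in\R^n$ and $y\in\R^m$ satisfy
\begin{equation}\label{sys}
\dot x=f(x,y;u),\qquad \dot y=g(x,y;u),\qquad u_i=\sign(y_i).
\end{equation}
For each $u\in\{-1,+1\}^m$ we assume that $f$ and $g$ are bounded and Lipschitz in $(x,y)$, and that for some $c>0$
\begin{equation}\label{inward}
u_i\,g_i(x,y;u)\le -c,\qquad i=1,\dots,m.
\end{equation}
We call such a system \emph{inward}. The intersection $y=0$ is then also said to be nodally attractive. Throughout, $|\cdot|$ is the maximum norm and $\|\cdot\|_1$ is the sum norm.

\subsection{Filippov's segment}

Let $m=2$. Number the modes $u=(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$ by $j=1,2,3,4$, and write $Q_j$ for the corresponding closed quadrants and $f^{(j)},g^{(j)}$ for the vector fields. Modes $1,3$ are \emph{in phase} and modes $2,4$ are \emph{out of phase}. By \eqref{inward}, the matrix $G(x)$ with columns $g^{(j)}(x,0)$ lies in the open set $\GG\subset\R^8$ of matrices
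\begin{equation}\label{G}
G=\begin{pmatrix}-a_1&a_2&a_3&-a_4\\-b_1&-b_2&b_3&b_4\end{pmatrix},\qquad a_j,b_j>0.
\end{equation}

\begin{definition}
Filippov's segment is
\[\Phi(G)=\{\mu\in\R^4:\ \mu_j\ge0,\ \textstyle\sum_j\mu_j=1,\ G\mu=0\}.\]
The Filippov sliding velocities at $x$ are the vectors $\sum_j\mu_jf^{(j)}(x,0)$ with $\mu\in\Phi(G(x))$.
\end{definition}

For $D\in\R^4$ put $\Pi D=(D_1+D_3,\,D_2+D_4)$. The $4\times4$ matrix
\begin{equation}\label{M}
M_G=\begin{pmatrix}\Pi\\G\end{pmatrix}
\end{equation}
is invertible. Indeed, $G$ maps a basis of $\ker\Pi$ to $g^{(3)}-g^{(1)}$ and $g^{(2)}-g^{(4)}$, which lie in adjacent open quadrants. A point of $\Phi(G)$ is therefore determined by its in-phase fraction $\rho=\mu_1+\mu_3$.

Multilinear smoothing selects the point of $\Phi(G)$ for which $u_1$ and $u_2$ are independent \cite{as1}. This is known as the blending or canopy solution.

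\subsection{Sampling and delay}

Under sampling, the signs are read at the times $kh$ and held in between.

\begin{definition}\label{def:sampled}
Fix $C\ge0$. A sampled solution with step $h$ is a sequence $(x^k,y^k,u^k)$, with $u^k\in\{-1,+1\}^m$ and $u_i^ky_i^k\ge0$ for all $i$, such that
\[
\big|(x^{k+1},y^{k+1})-(x^k,y^k)-h\,(f,g)(x^k,y^k;u^k)\big|\le Ch^2 .
\]
We write $(X^h(t),Y^h(t))$ for its piecewise linear interpolant, with nodes $t=kh$.
\end{definition}

This covers sample-and-hold control, and Euler's method in any smooth coordinates. Either sign is allowed when $y_i^k=0$.

Under a \emph{delay} $h$, we instead solve \eqref{sys} with $u_i(t)=\sign y_i(t-h)$.

Dividing $y$ by $h$ and freezing the coefficients reduces sampling to the following model.

\begin{definition}\label{def:orbit}
Given constant vectors $g(u)$, a $\delta$-orbit is a sequence $(y^k,u^k)$ with
\[u_i^ky_i^k\ge0,\qquad |y^{k+1}-y^k-g(u^k)|\le\delta .\]
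An orbit is a $0$-orbit. For $m=2$ we write $j^k$ for the mode $u^k$. The vector $N(L)\in\Z^4$ counts the occurrences of each mode among $j^0,\dots,j^{L-1}$, and $I(L)=N_1(L)+N_3(L)$.
\end{definition}

An orbit of $G$ thus satisfies $y^L=y^0+GN(L)$.

\section{Regularization by sampling}\label{sec:main}

\subsection{Frequencies and the selection theorems}

For $G\in\GG$ let $\Omega(G)$ be the space of bounded orbits indexed by $k\in\Z$, with the product topology and the shift $\sigma$. It is compact (Lemma \ref{lem:freq}). Define
\[
\RR(G)=\Big\{\big(\nu\{j^0=j\}\big)_{j=1}^4:\ \nu\mbox{ a $\sigma$-invariant probability on }\Omega(G)\Big\}.
\]
This is a closed subsegment of $\Phi(G)$. Let $\rho^-(G)\le\rho^+(G)$ be the in-phase fractions of its endpoints. The \emph{exceptional set} is
\[
\EE=\{G\in\GG:\ \rho^-(G)<\rho^+(G)\}.
\]
For $G\notin\EE$ we write $\RR(G)=\{\mu(G)\}$. The example \eqref{ex} lies in $\EE$.

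\begin{theorem}[Selection by sampling]\label{thm:select}
The set $\EE$ has Lebesgue measure zero and is of first category. For $G\notin\EE$, every orbit satisfies
\[
\frac{N(L)}{L}\longrightarrow\mu(G)\qquad\mbox{as }L\to\infty,
\]
uniformly for $y^0$ in bounded sets. The map $\mu$ is continuous on $\GG\setminus\EE$.
\end{theorem}
\begin{proof} See Appendix \ref{app:select}.\end{proof}

Fields that are affine in $u$ form a null set, but they are the usual setting of control theory. For them we can give an explicit condition.

\begin{proposition}[Affine switching]\label{prop:affine}
Let $G\in\GG$ be given by $g(u)=g_0+Bu$, with $B$ a $2\times2$ matrix. Let $u^{\rm eq}=-B^{-1}g_0$ be the equivalent control and let $p_i=(1+u_i^{\rm eq})/2$ be the duty cycles. If $1,p_1,p_2$ are rationally independent, then $G\notin\EE$.
\end{proposition}
\begin{proof} See Appendix \ref{app:affine}.\end{proof}

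We return to variable coefficients. Put
\[
F(x)=\Big\{\sum_j\mu_jf^{(j)}(x,0):\ \mu\in\RR(G(x))\Big\}.
\]
Where $G(x)\notin\EE$ this set is a single vector $f_S(x)$, the \emph{sampled sliding field}.

\begin{theorem}[Sliding dynamics from sampling]\label{thm:conv}
Let $m=2$ and fix $T>0$. Consider sampled solutions with $h\to0$ and $(X^h(0),Y^h(0))\to(x_0,0)$.
\begin{enumerate}
\item[(a)] $Y^h\to0$ uniformly. Every sequence of the $X^h$ has a subsequence converging uniformly on $[0,T]$, and every limit satisfies $\dot x\in F(x)$ almost everywhere.
\item[(b)] Suppose that on the ball $|x-x_0|\le T\sup|f|$ the matrix $G(x)$ depends only on $x_1$, that it lies outside $\EE$ for almost every $x_1$, and that every vector of $F(x)$ has positive first component. Then $\dot x=f_S(x)$, $x(0)=x_0$, has a unique Lipschitz solution on $[0,T]$, and $X^h$ converges to it uniformly.
\end{enumerate}
\end{theorem}
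\begin{proof} See Appendix \ref{app:conv}.\end{proof}

For any system, Theorem \ref{thm:select} and Fubini's theorem show that, for almost every small constant matrix $P$, we have $G(x)+P\notin\EE$ for almost every $x$. In this sense $f_S$ is defined almost everywhere for almost every system, in every dimension. Part (b) covers constant or time dependent $G$, by taking time as $x_1$. It also covers the three dimensional setting of \cite{jks}.

\begin{corollary}\label{cor:3d}
Let $n=1$, $m=2$, and suppose that all Filippov sliding velocities are positive for $|x-x_0|\le T\sup|f|$. Add to the four fields $g^{(j)}$ the columns of a small constant matrix $P$. For almost every such $P$, all sampled solutions whose initial points tend to $(x_0,0)$ converge on $[0,T]$, as $h\to0$, to one and the same sliding solution.
\end{corollary}
\begin{proof}
Positivity persists for small $P$, because $\Phi$ has a closed graph and the interval is compact. Apply the preceding remark and Theorem \ref{thm:conv}(b).
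\end{proof}

\subsection{Where selection fails}

Consider an inward system with $n=1$ whose fields are constant. We call it \emph{robustly ambiguous} for a regularization if there are $\delta,c_0>0$ with the following property. For every system \eqref{sys} whose fields are uniformly within $\delta$ of the given ones, and every small $h$, there are two regularized solutions with $x(0)=0$ and $y(t)=\OO(h)$ which satisfy, respectively,
\[
x(t)\ge c_0t-\OO(h)\qquad\mbox{and}\qquad x(t)\le-c_0t+\OO(h)\qquad\mbox{for all }t\ge0 .
\]

\begin{theorem}[Two delayed switches]\label{thm:delay}
The system
\begin{equation}\label{exdelay}
\dot x=u_2,\qquad \dot y_1=\tfrac12(1-3u_1),\qquad \dot y_2=-\tfrac12(3+u_1)\,u_2
\end{equation}
is robustly ambiguous for delay.
\end{theorem}
\begin{proof} See Appendix \ref{app:delay}.\end{proof}

\begin{theorem}[Three sampled switches]\label{thm:three}
There is an inward system with $m=3$ that is robustly ambiguous for sampling.
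\end{theorem}
\begin{proof} See Appendix \ref{app:three}.\end{proof}

Coexisting sliding solutions are among the phenomena illustrated in \cite{jks}. The role of Theorems \ref{thm:delay} and \ref{thm:three} here is to prove that no statement like Theorem \ref{thm:select} can hold in these two settings. Both extend to more switches by appending equations $\dot y_i=-u_i$.

\subsection{A sketch of the mechanism}

Think of an orbit as a path $N(k)$ in $\Z^4$. Say that one path leads another if it has taken at least as many steps of types $1$ and $3$, and at most as many of types $2$ and $4$. Suppose that their positions differ by exactly $G$ times the difference of their counts. Then the signs in \eqref{G} ensure that, away from the axes, one of the two can always take its next step without upsetting the lead. So the paths cannot cross, although they live in four dimensions. This resembles the no-passing rule of Middleton \cite{mid} and the least action principle for abelian networks \cite{bl}.

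Two arbitrary orbits can be put in this relation only up to a small error. To absorb the error we replace $G$ by $S_tG$ for the leading orbit, where
\begin{equation}\label{St}
S_t=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix},\qquad t>0.
\end{equation}
This amounts to widening the in-phase quadrants, which creates a margin everywhere except near the origin. An error of size $r$ costs a head start of about $1/r$ steps. We therefore need orbits that stay out of a ball of radius about $r$ for much longer than $1/r$ steps.

We find such orbits at scales $r$ where a lattice attached to $G$ has no short vector in the mean direction of the path. Returns to the ball would produce such vectors. Here we borrow Dani's translation of Diophantine properties into flows on lattices \cite{dani}, and the idea of using recurrence as in Masur's criterion \cite{masur}.

The outcome is $\rho^+(G)\le\rho^-(S_tG)$. The intervals $[\rho^-,\rho^+]$ are thus ordered along each curve $t\mapsto S_tG$, and only countably many of them can have positive length.

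\subsection{A last observation on jitter}

The selected velocity is unique, but it can be as sensitive as Filippov's convention allows. Write $v_i=(1+u_i)/2$, fix an irrational $\beta\in(0,1/3)$, and let $G_\beta$ be given by $g_i=\beta-v_i$. Then
\[
\Phi(G_\beta)=\{(\kappa,\ \beta-\kappa,\ 1-2\beta+\kappa,\ \beta-\kappa):\ 0\le\kappa\le\beta\}.
\]

\begin{proposition}\label{prop:jitter}
For every $\kappa\in(0,\beta)$ and $\eta>0$, each neighbourhood of $G_\beta$ contains a nonempty open set $U$ such that $|\mu_1(G)-\kappa|<\eta$ on $U\setminus\EE$.
\end{proposition}
\begin{proof} See Appendix \ref{app:three}.\end{proof}

So $\mu(G)$ accumulates on the whole of Filippov's segment as $G\to G_\beta$. The canopy weight of mode $1$ tends instead to $\beta^2$. Take $f=v_1v_2-c_1$ with $\beta^2<c_1<\kappa$. For almost every $G$ in a nonempty open set, smoothing then slides to the left while sampling slides to the right.

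\section{Closing Remarks}\label{sec:conc}

At an inward intersection of two switching surfaces, sampling joins smoothing and hysteresis as an implementation that determines the sliding velocity. The exceptional set cannot be removed, as \eqref{ex} shows. Delay does not belong on this list, and with three surfaces neither does sampling.

Several questions remain. When $G$ depends on more than one coordinate, we have identified the limiting equation but have not proved that its solutions are unique, so convergence holds only along subsequences. Our argument gives no rate of convergence. Outside the affine case it gives no explicit description of $\EE$. Finally, it does not apply to intersections that attract without being inward, for instance by spiralling.

\appendix

\section{Proof of Theorem \ref{thm:select}: sampling gives one frequency vector}\label{app:select}

\subsection{Frequencies of long orbits}

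\begin{lemma}\label{lem:freq}
Let $G\in\GG$.
\begin{enumerate}
\item[(i)] $\Omega(G)$ is compact and nonempty, and $\RR(G)$ is a nonempty closed subsegment of $\Phi(G)$. Its endpoints are attained by ergodic measures.
\item[(ii)] Given $A,\eta>0$, there are $\delta,L_0>0$ such that every $\delta$-orbit of length $L\ge L_0$ with $|y^0|\le A$ has $N(L)/L$ within $\eta$ of $\RR(G)$.
\item[(iii)] Given $\eta>0$, the set $\RR(G')$ lies within $\eta$ of $\RR(G)$ for all $G'$ close to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2c'$ and $A'/2$ be the smallest and largest of the $a_j,b_j$. If $\delta\le c'$, a $\delta$-orbit satisfies
\begin{equation}\label{trap}
|y_i^{k+1}|\le\max\{|y_i^k|-c',\,A'\}.
\end{equation}
Reading this backwards shows that $|y^k|\le A'$ on $\Omega(G)$. The conditions defining an orbit are closed, so $\Omega(G)$ is compact.

Take $\delta_l$-orbits of lengths $L_l\to\infty$, with $\delta_l\to0$ and $|y^0|\le A$. By \eqref{trap} they are uniformly bounded. Extend them to bi-infinite sequences with the same bound, and average the point masses at their first $L_l$ shifts. Any weak limit is an invariant probability supported on $\Omega(G)$. Its mode frequencies are the limit of $N(L_l)/L_l$ along the same subsequence. This proves that $\RR(G)$ is nonempty, and proves (ii) by contradiction.

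The invariant probabilities form a compact convex set whose extreme points are ergodic. Integrating $y^1-y^0$ against one of them gives $G\mu=0$. This completes (i).

For $G'$ close to $G$, the elements of $\Omega(G')$ are uniformly bounded $\delta$-orbits of $G$. Each point of $\RR(G')$ is an average of $N(L)/L$ over them. As $\RR(G)$ is convex, (iii) follows from (ii).
\end{proof}

\subsection{A comparison principle}

Let
\[\CC=\{D\in\Z^4:\ D_1\ge0,\ D_3\ge0,\ D_2\le0,\ D_4\le0\}.\]

\begin{lemma}\label{lem:compare}
Let $(\bar y^k,\bar\jmath^{\,k})$ be an orbit of $G\in\GG$, with counts $\bar N,\bar I$. Let $(y^k,j^k)$ be any sequence with $y^{k+1}=y^k+g^{(j^k)}$, with counts $N,I$. Let $D\in\CC$ and $e=y^0-\bar y^0-GD$. Suppose that, whenever $0\le k<L$ and $j^k\in\{2,4\}$, the point $y^k$ lies in $Q_{j^k}$ at distance greater than $|e|$ from both axes. Then
\[I(L)\ge\bar I(L)-\|D\|_1 .\]
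\end{lemma}

\begin{proof}
Put $\Delta(k,l)=D+N(k)-\bar N(l)$, so that
\begin{equation}\label{diff}
y^k=\bar y^{\,l}+G\Delta(k,l)+e .
\end{equation}
We claim that if $\Delta=\Delta(k,l)\in\CC$ and $k,l<L$, then at least one of $\Delta(k+1,l)$ and $\Delta(k,l+1)$ lies in $\CC$.

Write $j=j^k$ and $\bar\jmath=\bar\jmath^{\,l}$. Since $\Delta$ is an integer vector, increasing $k$ leaves $\CC$ only if $j\in\{2,4\}$ and $\Delta_j=0$. Increasing $l$ leaves $\CC$ only if $\bar\jmath\in\{1,3\}$ and $\Delta_{\bar\jmath}=0$. If both happen, we are in one of four cases:
\[
\begin{array}{c|l|l|l}
(\bar\jmath,j)&\mbox{sign of }G\Delta&\bar y^{\,l}&y^k\\ \hline
(1,2)&(G\Delta)_1=a_3\Delta_3-a_4\Delta_4\ge0&\bar y_1\ge0&y_1<-|e|\\
(3,4)&(G\Delta)_1=-a_1\Delta_1+a_2\Delta_2\le0&\bar y_1\le0&y_1>|e|\\
(1,4)&(G\Delta)_2=-b_2\Delta_2+b_3\Delta_3\ge0&\bar y_2\ge0&y_2<-|e|\\
(3,2)&(G\Delta)_2=-b_1\Delta_1+b_4\Delta_4\le0&\bar y_2\le0&y_2>|e|
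\end{array}
\]
Each row contradicts \eqref{diff}, which proves the claim.

Starting at $(0,0)$, we therefore reach a pair with $\max\{k,l\}=L$ and $\Delta(k,l)\in\CC$. If $l=L$, then $\Delta_1+\Delta_3\ge0$ gives
\[I(L)\ge I(k)\ge\bar I(L)-\|D\|_1 .\]
If $k=L$, then $\Delta_2+\Delta_4\le0$ gives
\[L-I(L)\le l-\bar I(l)+\|D\|_1\le L-\bar I(L)+\|D\|_1 .\qedhere\]
\end{proof}

\subsection{Generic lattices}

For $r>0$ define $A_r(\xi,\zeta)=(r\xi,\zeta/r)$ on $\R^2\times\R^2$. Call $M\in GL_4(\R)$ \emph{generic} if every lattice of covolume $|\det M|$ is the limit of $A_rM\Z^4$ along some sequence $r\to0$. Recall that $\Lambda_l\to\Lambda$ means $\Lambda_l=B_l\Lambda$ with matrices $B_l$ tending to the identity.

We use Moore's theorem \cite{moore}: every unbounded one-parameter subgroup of $SL_4(\R)$ acts ergodically on $SL_4(\R)/SL_4(\Z)$, with respect to the invariant probability measure.

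\begin{lemma}\label{lem:generic}
The set $\GG_0$ of those $G\in\GG$ for which $M_G$ is generic has full measure in $\GG$. Membership of $\GG_0$ depends only on $\ker G$.
\end{lemma}

\begin{proof}
The invariant measure has full support. Apply Moore's theorem and Birkhoff's ergodic theorem to a countable base of open sets. It follows that almost every lattice of covolume one accumulates on every other as $r\to0$. By scaling, Lebesgue almost every $M$ is generic.

Suppose that the bottom $2\times4$ blocks of two invertible matrices $M,M'$ have the same kernel. Then $M'=BM$ with $B$ block upper triangular, and
\[
A_rBA_r^{-1}=\begin{pmatrix}B_{11}&r^2B_{12}\\0&B_{22}\end{pmatrix}\longrightarrow
\begin{pmatrix}B_{11}&0\\0&B_{22}\end{pmatrix}\qquad\mbox{as }r\to0 .
\]
The limit matrix maps the limit lattices of $M$ bijectively onto those of $M'$. So genericity depends only on this kernel. By Fubini's theorem, almost every $G$ is the bottom block of some generic matrix, and then $M_G$ is generic.
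\end{proof}

\subsection{Ordering the frequencies}

\begin{proposition}\label{prop:order}
If $G\in\GG_0$, $t>0$ and $S_tG\in\GG$, then $\rho^+(G)\le\rho^-(S_tG)$.
\end{proposition}

We fix the following notation for the proof. Let $\nu$ be an ergodic measure on $\Omega(S_tG)$ with in-phase fraction $\rho=\rho^-(S_tG)$. For an orbit $\omega=(z^k,j^k)\in\Omega(S_tG)$ put $y^k=S_t^{-1}z^k$. Then $y^{k+1}=y^k+g^{(j^k)}$, where the $g^{(j)}$ are the columns of $G$.

If $z$ lies in $Q_2$ or $Q_4$, then $y=S_t^{-1}z$ lies in the same quadrant, and the modulus of each coordinate of $y$ is between $\|z\|_1\sinh t$ and $\|z\|_1\cosh t$. Hence
\begin{equation}\label{margin}
j^k\in\{2,4\}\quad\Longrightarrow\quad y^k\in Q_{j^k}\ \mbox{ and }\ \min_i|y^k_i|\ge|y^k|\tanh t .
\end{equation}

Define the nonzero linear functional $\psi(\xi,\zeta)=(1-\rho)\xi_1-\rho\,\xi_2$. Choose a lattice $\Lambda_*$ of covolume $|\det M_G|$ with no nonzero vector in $\ker\psi$. Almost every rotation of a given lattice has this property. Since $G\in\GG_0$, there is a sequence $r\to0$ along which
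\[
\Lambda_r=A_rM_G\Z^4=\{(r\Pi D,\ GD/r):\ D\in\Z^4\}\longrightarrow\Lambda_* .
\]
From now on $r$ is a sufficiently small member of this sequence. The first lemma provides the head start, and the second keeps orbits away from the origin.

\begin{lemma}\label{lem:cover}
Given $W>0$, there are $C_0,C_2>0$ such that, for all small $r$ and all $w\in\R^2$ with $|w|\le W$, some $D\in\CC$ satisfies
\[|w-GD|\le C_0r,\qquad \|D\|_1\le C_2/r .\]
\end{lemma}

\begin{proof}
Since $\Lambda_r\to\Lambda_*$, every point of $\R^4$ is within some fixed distance $C_0$ of $\Lambda_r$. So for every $Y\in\R^4$ there is $D\in\Z^4$ with
\[|G(D-Y)|\le C_0r,\qquad|\Pi(D-Y)|\le C_0/r .\]
As $M_G$ is invertible, $|D-Y|\le C_1/r$ for a constant $C_1$.

The vector $b_2g^{(1)}-b_1g^{(2)}$ is horizontal and points left, and $b_4g^{(3)}-b_3g^{(4)}$ is horizontal and points right. A positive combination of them vanishes. This gives $V\in\ker G$ with $V_1,V_3\ge1$ and $V_2,V_4\le-1$.

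Let $Y_0=M_G^{-1}(0,w)$, so that $GY_0=w$, and $|Y_0|\le C_1/r$ for small $r$. Take $Y=Y_0+2C_1V/r$. The corresponding $D$ lies in $\CC$ and has the stated bounds.
\end{proof}

\begin{lemma}\label{lem:avoid}
For every $K>0$, the set $E_r=\{\omega:\ |y^0|\le Kr\}$ satisfies $\nu(E_r)=o(r)$.
\end{lemma}

\begin{proof}
Fix $\lambda\ge1$. Say that $\omega\in E_r$ has a \emph{short return} at time $l$ if $1\le l\le\lambda/r$ and $\sigma^l\omega\in E_r$. In that case $(r\Pi N(l),GN(l)/r)$ is a nonzero vector of $\Lambda_r$ of norm at most $\max\{\lambda,2K\}$. The value of $\psi$ on this vector is $r(I(l)-\rho l)$.

A bounded set contains only finitely many nonzero vectors of $\Lambda_*$, and $\psi$ vanishes on none of them. Hence there is $\eta\in(0,1]$, independent of small $r$, such that every short return satisfies
\begin{equation}\label{dev}
|I(l)-\rho l|\ge\eta/r .
\end{equation}
In particular $l\ge\eta/r$.

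Split $E_r$ into the set $E_r'$ of points that have a short return and its complement $E_r''$. The sets $\sigma^iE_r''$, $0\le i\le\lambda/r$, are disjoint, so $\nu(E_r'')\le r/\lambda$.

The sets $\sigma^iE_r'$, $0\le i\le\eta/(2r)$, are also disjoint, since no return takes fewer than $\eta/r$ steps. One step changes $I(l)-\rho l$ by at most $1$. So by \eqref{dev} all these sets lie in
\[
H_r=\Big\{\omega:\ \max_{0\le l\le\lambda/r}|I(l)-\rho l|\ge\frac{\eta}{2r}\Big\}.
\]
Therefore $\nu(E_r')\le(2r/\eta)\,\nu(H_r)$. By Birkhoff's theorem, $I(l)-\rho l=o(l)$ almost surely, so $\nu(H_r)\to0$.

We conclude that $\limsup\nu(E_r)/r\le1/\lambda$, and $\lambda$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Let $W$ bound $|y^0-\bar y^0|$ for all $\omega\in\Omega(S_tG)$ and all orbits $(\bar y^k)$ in $\Omega(G)$. Take $C_0,C_2$ from Lemma \ref{lem:cover} and put $K=C_0\coth t$. Fix $\lambda\ge1$ and let $L=\lceil\lambda/r\rceil$.

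By Lemma \ref{lem:avoid}, the set of $\omega$ with $|y^k|\le Kr$ for some $0\le k<L$ has measure at most $L\,\nu(E_r)\to0$. By Birkhoff's theorem, $I(L)/L\to\rho$ in measure. For small $r$ we can thus choose $\omega$ with
\[
|y^k|>Kr\quad(0\le k<L),\qquad I(L)\le(\rho+1/\lambda)L .
\]
We can also choose an orbit in $\Omega(G)$ with $\bar I(L)\ge\rho^+(G)L$, because $\rho^+(G)L$ is the mean of $\bar I(L)$ under an invariant measure.

Lemma \ref{lem:cover} with $w=y^0-\bar y^0$ gives $D\in\CC$ with $|e|\le C_0r$. By \eqref{margin} and the choice of $K$, Lemma \ref{lem:compare} applies. It gives $I(L)\ge\bar I(L)-C_2/r$. Dividing by $L$,
\[
\rho+\frac1\lambda\ \ge\ \rho^+(G)-\frac{C_2}\lambda .
\]
The constant $C_2$ does not depend on $\lambda$. Let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
By Lemma \ref{lem:freq}(iii), the function $\rho^+-\rho^-$ is upper semicontinuous. So $\EE$ is a countable union of relatively closed subsets of $\GG$.

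Fix any $G\in\R^8$. The matrices $S_t$ form a one-parameter group and do not change $\ker G$. Consider the values of $t$ with $S_tG\in\GG_0$. By Proposition \ref{prop:order}, the open intervals $(\rho^-(S_tG),\rho^+(S_tG))$ for these values are pairwise disjoint. Only countably many can be nonempty. Thus $S_tG\in\EE\cap\GG_0$ for at most countably many $t$.

Since $\det S_t=1$, the map $G\mapsto S_tG$ preserves Lebesgue measure. By Fubini's theorem,
\[
{\rm Leb}(\EE\cap\GG_0)=\int_0^1\!\!\int_{\R^8}{\bf 1}_{\EE\cap\GG_0}(S_tG)\,dG\,dt=0 .
\]
With Lemma \ref{lem:generic}, this shows that $\EE$ is null. Relatively closed null sets are nowhere dense, so $\EE$ is of first category. The convergence and continuity statements are Lemma \ref{lem:freq}(ii) and (iii).
\end{proof}

\subsection{The affine case}\label{app:affine}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
The matrix $B$ is invertible, since its range contains the independent vectors $g^{(3)}-g^{(1)}$ and $g^{(2)}-g^{(4)}$. Let $\Gamma=2B\Z^2$, which is contained in $G\Z^4$. All four columns of $G$ are congruent modulo $\Gamma$ to $g^{(1)}=2B(1-p_1,1-p_2)^T$. So $y^k$ modulo $\Gamma$ is an orbit of a uniquely ergodic rotation. Under any invariant measure on $\Omega(G)$, the class of $y^0$ is therefore uniformly distributed on $\R^2/\Gamma$. In particular, almost no orbit meets the axes.

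Let $\nu,\bar\nu$ be ergodic measures with in-phase fractions $\rho,\bar\rho$. For $\nu$, choose a $\sigma$-compact set of full measure consisting of orbits that miss the axes and satisfy $I(L)/L\to\rho$. Do the same for $\bar\nu$. Both sets project to sets of full measure in $\R^2/\Gamma$. So they contain orbits with $y^0-\bar y^0=GD$ for some $D\in\Z^4$.

Since $g$ is affine, $(1,-1,1,-1)\in\ker G$. Adding a large multiple of this vector, we may assume $D\in\CC$. Lemma \ref{lem:compare} with $e=0$ gives $\rho\ge\bar\rho$. By symmetry $\rho=\bar\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}: sampled solutions follow the selected field}\label{app:conv}

(a) Let $A=\sup|g|+1$. For small $h$, condition \eqref{inward} gives
\[|y_i^{k+1}|\le\max\{|y_i^k|-ch/2,\ Ah\}.\]
Hence $Y^h\to0$ uniformly. Moreover, for each $t>0$ and all small $h$, we have $|y^k|\le Ah$ whenever $kh\ge t$. The $X^h$ are uniformly Lipschitz, so the Arzel\`a--Ascoli theorem gives the convergent subsequences.

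Let $x$ be a limit, and let $t\in(0,T)$ be a point where it is differentiable. Fix $\eta>0$, and take $\delta,L_0$ from Lemma \ref{lem:freq}(ii) for the matrix $G(x(t))$. For small $\tau>0$ and $kh\in[t,t+\tau]$,
\[|(x^k,y^k)-(x(t),0)|\le\OO(\tau)+o(1)\qquad\mbox{as }h\to0 .\]
So for $\tau$ small, and then $h$ small, the points $y^k/h$ on this interval form a $\delta$-orbit of $G(x(t))$ of length at least $L_0$. Its mode frequencies lie within $\eta$ of $\RR(G(x(t)))$.

Summing the increments of $x^k$ and letting $h\to0$, we find that $(x(t+\tau)-x(t))/\tau$ lies within $\OO(\eta+\tau)$ of $F(x(t))$. Now let $\tau\to0$ and then $\eta\to0$. As $F(x(t))$ is closed, it contains $\dot x(t)$.

(b) Solutions of $\dot x\in F(x)$ from $x_0$ stay in the stated ball, and at least one exists by (a). By Lemma \ref{lem:freq}(iii), $F$ has a closed graph. So on the ball the first components of its vectors are bounded below by some $c_1>0$.

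Along any solution, $s=x_1(t)$ is therefore a bi-Lipschitz function of $t$. It follows that $G(x(t))\notin\EE$, and hence $\dot x=f_S(x)$, for almost every $t$. Taking $s$ as the independent variable, we obtain for almost every $s$
\[
\frac{d}{ds}(t,x)=\frac{(1,V(s,x))}{V_1(s,x)},\qquad V(s,x)=\sum_j\mu_j(G(s))\,f^{(j)}(x,0).
\]
The function $V$ is bounded and Lipschitz in $x$, uniformly in $s$, and $V_1\ge c_1$ along solutions. By Gronwall's inequality any two solutions coincide. All subsequential limits in (a) are therefore equal.\qed

\section{Proof of Theorem \ref{thm:delay}: delay gives two sliding velocities}\label{app:delay}

Scale $t,x,y$ by $h$, so that the delay is $1$. In \eqref{exdelay}, $y_1$ falls with speed $1$ when $u_1=+1$ and rises with speed $2$ when $u_1=-1$. The speed of $y_2$ is $2$ when $u_1=+1$ and $1$ when $u_1=-1$.

Say that a solution is \emph{in state $z$} at time $0$ if $y_1,y_2>0$ on $[-1,0)$, $y_1(0)=0$ and $y_2(0)=z$. For $z\in[0.4,0.6]$, direct integration gives the following events, in this order.
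\[
\begin{array}{l|l|l}
\mbox{time}&\mbox{event}&\mbox{values}\\ \hline
z/2&y_2\mbox{ crosses zero}&\\
1&u_1\mbox{ becomes }-1&y_1=-1,\quad y_2=z-2\\
1+z/2&u_2\mbox{ becomes }-1&y_2=z/2-2\\
3/2&y_1\mbox{ crosses zero}&\\
5/2&u_1\mbox{ becomes }+1&y_1=2,\quad y_2=-1/2\\
11/4&y_2\mbox{ crosses zero}&\\
15/4&u_2\mbox{ becomes }+1&y_2=2\\
9/2&y_1\mbox{ reaches zero}&y_2=1/2
\end{array}
\]
At time $9/2$ the solution is in state $1/2$. During the cycle, $x$ changes by $\int u_2\,dt=z-1\le-0.4$.

The event times are separated uniformly in $z$, and all crossings are transversal. Suppose that the velocities are changed by at most $\delta$, in any way. By induction along the table, the same events occur in the same order, with times and values changed by $\OO(\delta)$. The solution then returns in state $1/2+\OO(\delta)\in[0.4,0.6]$, and $x$ changes by $z-1+\OO(\delta)$. For small $\delta$ the cycle repeats forever, with mean velocity $-1/9+\OO(\delta)$.

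The system \eqref{exdelay} is invariant under $(x,y_2,u_2)\mapsto(-x,-y_2,-u_2)$. The reflected argument gives a solution with mean velocity $+1/9+\OO(\delta)$.\qed

\section{Proof of Theorem \ref{thm:three} and Proposition \ref{prop:jitter}: phase locking}\label{app:three}

Let $m\in\{2,3\}$, let $\beta\in(0,1/3)$ be irrational, and write $v_i=(1+u_i)/2$. Consider
\begin{equation}\label{weak}
g_i=\beta-v_i+\eps\gamma_i(v),\qquad \gamma_1=0,\quad|\gamma_i|\le2,
\end{equation}
which is inward for small $\eps>0$. Define the phase differences $d_i=y_1-y_i$ modulo $1$, and the arcs $J_i=[d_i,d_i+\beta)$ of $\R/\Z$. Let $p_d$ be the distribution of $v=({\bf 1}_{J_i}(\theta))_{i=1}^m$ when $\theta$ is uniform on $\R/\Z$. Put
\[H_i(d)=-\sum_vp_d(v)\gamma_i(v),\qquad Z_\eps=[\beta-1-3\eps,\ \beta+3\eps]^m .\]

\begin{lemma}\label{lem:average}
For $\eta\in(0,1)$ there is $\ell$ such that the following holds for all small $\eps$. An $\eps\eta$-orbit of \eqref{weak} that starts in $Z_\eps$ stays there. The frequency of each $v$ in its first $\ell$ steps is within $\eta$ of $p_{d^0}(v)$, and
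\[d^{\,\ell}-d^{\,0}=\ell\eps\big(H(d^{\,0})+\OO(\eta)\big),\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Each step adds to $y_i$ the amount $\beta-v_i$, up to an error of at most $3\eps$. This gives the invariance of $Z_\eps$. On $Z_\eps$ we have $v_i={\bf 1}_{[0,\beta)}(y_i\bmod1)$, unless $y_i$ is within $3\eps$ of $0$ or $\beta$ modulo $1$.

Let $\theta^k=y_1^0+k\beta$. For $k\le\ell$, the number $y_i^k$ differs from $\theta^k-d_i^0$ by at most $3\ell\eps$ modulo $1$. So $v_i^k={\bf 1}_{J_i}(\theta^k)$, with the arcs taken at $d^0$, unless $\theta^k$ is within $3(\ell+1)\eps$ of one of the $2m$ endpoints.

An irrational rotation equidistributes uniformly over arcs and starting points. Choosing first $\ell$ large and then $\eps$ small gives the statement on frequencies. The last formula follows, because each step changes $d_i$ by $-\eps\gamma_i(v)+\OO(\eps\eta)$ modulo $1$.
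\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $m=3$ and
\[
\gamma_2=\tfrac\beta2-v_1v_2,\qquad
\gamma_3=\tfrac\beta4-v_3(v_1+v_2-3v_1v_2),\qquad
f=v_1v_3-\tfrac{3\beta}8 .
\]
For $0<d_2<\beta$ we have $H_2=\beta/2-d_2$. As a function of $\theta$, the expression $v_1+v_2-3v_1v_2$ equals $1$ on $[0,d_2)$, $-1$ on $[d_2,\beta)$, $1$ on $[\beta,d_2+\beta)$, and $0$ elsewhere. Integrating it over $J_3$ gives
\[
\begin{array}{ll}
H_3=2(d_2-\beta/2)-(d_3+\beta/4)&\mbox{near }d^+=(\beta/2,\,-\beta/4),\\[2pt]
H_3=(d_2-\beta/2)-(d_3-5\beta/4)&\mbox{near }d^-=(\beta/2,\,5\beta/4).
\end{array}
\]
Use the norm $\|d\|=\max\{4|d_2|,|d_3|\}$. Near either point, Lemma \ref{lem:average} gives
\[
\|d^{\,\ell}-d^\pm\|\le(1-\ell\eps/2)\,\|d^{\,0}-d^\pm\|+C_3\eta\,\ell\eps ,
\]
with $C_3$ absolute. Fix a small $\eta$, then $\ell$, then a small $\eps$. The balls $\|d-d^\pm\|\le2C_3\eta$ are then invariant from one block of $\ell$ steps to the next, for every $\eps\eta$-orbit in $Z_\eps$.

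The length of $J_1\cap J_3$ is $3\beta/4$ at $d^+$ and $0$ at $d^-$. So on every block the mean of $f$ is $3\beta/8+\OO(\eta)$ for orbits in the first ball, and $-3\beta/8+\OO(\eta)$ for orbits in the second.

Finally, take any system within $\delta=\eps\eta/2$ of this one. For $Ch\le\eps\eta/2$, the points $y^k/h$ of its sampled solutions form $\eps\eta$-orbits of \eqref{weak}. Starting them in $Z_\eps$ with $d=d^+$ or $d=d^-$ gives the two required solutions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jitter}]
Take $m=2$ and $\gamma_2=\kappa-v_1v_2$. Then $H_2=\beta-\kappa-d_2$ near $d_2=\beta-\kappa$. Apply Lemma \ref{lem:average} with a small $\eta'$ in place of $\eta$. As above, an interval of radius $\OO(\eta')$ about $\beta-\kappa$ is invariant from block to block. Orbits in it use mode $1$ with frequency $\kappa+\OO(\eta')$.

This applies to the orbits of every $G$ within $\eps\eta'$ of \eqref{weak}. If such a $G$ lies outside $\EE$, Theorem \ref{thm:select} gives $\mu_1(G)=\kappa+\OO(\eta')$. Choose $\eta'$ small compared with $\eta$. Then choose $\eps$ so small that these matrices lie in the given neighbourhood of $G_\beta$.
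\end{proof}

\end{document}
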